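\documentclass[11pt,reqno,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{Claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\spn}{span}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}

\begin{document}

\title[Shadowing implies hyperbolicity: a short proof]{A short proof that shadowing implies hyperbolicity for nonautonomous linear delay differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Backes, Dragi\v cevi\'c and Pituk proved that a shadowable linear delay differential equation with uniformly bounded coefficients has an exponential dichotomy on the half-line. We give a short proof of this theorem under the same hypotheses. A geometric series replaces Sch\"affer's theory of covariant sequences, and one weighted inequality yields the stable estimate, the unstable estimate and the bound on the projections simultaneously.
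\end{abstract}

\maketitle

\section{Introduction}

This note concerns the link between two properties of a nonautonomous linear delay differential equation in~$\R^d$. The first is shadowing: every function that nearly satisfies the equation stays uniformly close to an exact solution. Its quantitative form is called Hyers--Ulam stability. The second is hyperbolicity, understood as the existence of an exponential dichotomy: every state is the sum of a part that decays exponentially in forward time and a part that decays exponentially in backward time. Definitions~\ref{shadow}--\ref{ed} below make this precise.

That hyperbolicity implies shadowing was shown in~\cite{BDPS}. The converse was obtained by Barreira and Valls~\cite{BV} for autonomous and periodic equations with simple spectrum, and by Pituk and Stavroulakis~\cite{PS} for all autonomous equations. Backes, Dragi\v cevi\'c and Pituk~\cite{BDP} proved it for arbitrary equations with uniformly bounded continuous coefficients, and carried their method over to difference equations in~\cite{BDP2}. There are two difficulties. First, the phase space is infinite dimensional, so the initial values of bounded solutions might not have a closed complement. In~\cite{BDP} this is settled by a lemma of Sch\"affer~\cite{Schaffer} on covariant sequences of subspaces. Second, bounds in the supremum norm must be turned into exponential estimates. In~\cite{BDP} this is done separately for the two directions, by methods of admissibility theory~\cite{MasSchaf,MRS}. More recently, Chen and Zhang~\cite{CZ} characterized dichotomies of delay equations on the whole line by unique solvability in exponentially weighted spaces. There, both the uniqueness and the weights are part of the hypothesis.

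Our aim is a direct proof of the theorem of~\cite{BDP}. Beyond the solvability of the initial value problem, it uses only Gronwall's inequality, the Arzel\`a--Ascoli theorem and the bounded inverse theorem. The devices that we combine are classical. The complement is found by successive approximation, as in the proofs of the open mapping theorem and of Schwartz's theorem on compact perturbations of surjections~\cite{Schwartz}. Exponential decay comes from conjugating an invertible operator by a slowly varying weight, an idea usually named after Combes and Thomas~\cite{CT}; see~\cite{Kurbatov} for related results on inverses of functional differential operators. The projections are read off from the response to a localized input, as in Henry's treatment of discrete dichotomies~\cite[Sec.~7.6]{Henry}. From~\cite{BDP} we keep the definition of the stable and unstable subspaces, the use of cutoff functions, and the passage from shadowing to unique solvability (Claim~\ref{C2} below).

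Sec.~\ref{sec: main} contains the definitions, the statement of the theorem and a comparison with the original proof. Sec.~\ref{sec: pr} contains the new proof.

\section{Main result}\label{sec: main}

Fix $r\ge0$ and a norm $|\cdot|$ on $\R^d$. We write $C=C([-r,0],\R^d)$, with the maximum norm $\|\cdot\|$. For a function $x$, the symbol $\|x\|_\infty$ stands for the supremum of $|x|$ over its whole domain, and $x_t$ for the segment $x_t(\theta)=x(t+\theta)$, $-r\le\theta\le0$. The equation under study is
\begin{equation}\label{LDE}
x'(t)=L(t)x_t,
\end{equation}
where the bounded linear operators $L(t)\colon C\to\R^d$ depend continuously on $t\ge0$. A \emph{solution on $[s,\infty)$}, $s\ge0$, is a continuous function on $[s-r,\infty)$ whose restriction to $[s,\infty)$ is differentiable and for which~\eqref{LDE} holds when $t\ge s$. Each $\phi\in C$ is the initial value $u_s$ of exactly one such solution~$u$, and this remains true if a continuous forcing term is added to~\eqref{LDE}; see~\cite[Chap.~6]{Hale}. The \emph{solution operators} of~\eqref{LDE} are given by $T(t,s)\phi=u_t$ for $t\ge s$.

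Let $X$ be the vector space of continuous functions $[-r,\infty)\to\R^d$ whose restriction to $[0,\infty)$ is of class~$C^1$. The \emph{residual} of $y\in X$ is the continuous function
\[
(\cR y)(t)=y'(t)-L(t)y_t,\qquad t\ge0.
\]
Thus $\Ker\cR$ is the space of solutions of~\eqref{LDE} on $[0,\infty)$. In this notation, the definitions of~\cite{BDP} read as follows.

\begin{definition}\label{shadow}
Eq.~\eqref{LDE} is \emph{shadowable} if to every $\epsilon>0$ there corresponds a $\delta>0$ such that, whenever $y\in X$ and $\|\cR y\|_\infty\le\delta$, some $x\in\Ker\cR$ satisfies $\|x-y\|_\infty\le\epsilon$.
\end{definition}

\begin{definition}\label{hus}
Eq.~\eqref{LDE} is \emph{Hyers--Ulam stable} if one can take $\delta=\epsilon/\kappa$ in Definition~\ref{shadow}, with $\kappa>0$ independent of~$\epsilon$.
\end{definition}

\begin{definition}\label{ed}
An \emph{exponential dichotomy} for Eq.~\eqref{LDE} consists of projections $P(t)$ on~$C$, $t\ge0$, and constants $D,\lambda>0$ such that:
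\begin{itemize}
\item[(a)] if $t\ge s\ge0$, then $P(t)T(t,s)=T(t,s)P(s)$, and $T(t,s)$ maps $\Ker P(s)$ bijectively onto $\Ker P(t)$; the inverse map is denoted by $T(s,t)$;
\item[(b)] $\|T(t,s)P(s)\|\le De^{-\lambda(t-s)}$ if $t\ge s\ge0$;
\item[(c)] $\|T(t,s)(\Id-P(s))\|\le De^{-\lambda(s-t)}$ if $0\le t\le s$.
\end{itemize}
\end{definition}

The theorem to be proved is the main result of~\cite{BDP}.

\begin{theorem}\label{T1}
Let Eq.~\eqref{LDE} be shadowable, and let
\begin{equation}\label{bc}
M:=\sup_{t\ge0}\|L(t)\|<\infty.
\end{equation}
Then Eq.~\eqref{LDE} has an exponential dichotomy.
\end{theorem}

An exponential dichotomy implies Hyers--Ulam stability by~\cite[Theorem~2.3]{BDPS}, and Hyers--Ulam stability trivially implies shadowing. Hence, as in~\cite{BDP}, Theorem~\ref{T1} has the following consequence.

\begin{theorem}\label{T2}
Under condition~\eqref{bc}, shadowing, Hyers--Ulam stability and the existence of an exponential dichotomy are equivalent properties of Eq.~\eqref{LDE}.
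\end{theorem}

\begin{remark}
The proof in~\cite{BDP} consists of thirteen claims and relies on \cite[Lemma~3.4]{Schaffer} and on the proof of \cite[Lemma~4.2]{MRS}. Neither is needed here. Our Claim~\ref{C1} takes the place of Claims~2--5 of~\cite{BDP} together with Sch\"affer's lemma. It says nothing about the closedness of the stable subspace, which we never use. Our Claim~\ref{C2} corresponds to Claims~1 and~6 of~\cite{BDP}. Our Claim~\ref{C3} and its single application replace Claims~7--13. In particular, no preliminary uniform bounds along the two directions are needed, and no separate argument for the norms of the projections.
\end{remark}

\begin{remark}
Without~\eqref{bc}, Theorem~\ref{T1} fails already for scalar ordinary differential equations; see~\cite[Remark~2]{BDP}.
\end{remark}

\section{Proof of the main theorem}\label{sec: pr}

The argument has four steps.
\begin{itemize}
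\item Modulo a finite set, shadowing approximates every initial value of norm at most~$1$, to within~$1/2$, by that of a bounded solution. By iteration, the stable subspace has a finite dimensional complement~$\cU$.
\item The operator $\cR$ is then invertible on bounded functions starting in~$\cU$.
\item The bound for its inverse persists under small exponential weights. Hence a localized input has an exponentially localized response.
\item The response to the residual of a cut-off solution gives the splitting and both estimates.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{T1}]
By~\eqref{bc} and Gronwall's inequality,
\begin{equation}\label{bg}
\|T(t,s)\|\le e^{M(t-s)},\qquad t\ge s\ge0.
\end{equation}
Let $B$ be the closed unit ball of~$C$. The functions in $T(r,0)B$ are bounded by $e^{Mr}$ and have Lipschitz constant at most $Me^{Mr}$, so $T(r,0)B$ is totally bounded by the Arzel\`a--Ascoli theorem.

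Fix a $C^1$ function $\psi\colon\R\to[0,1]$ with $\psi=0$ on $(-\infty,0]$, $\psi=1$ on $[1,\infty)$ and $|\psi'|\le2$. For $s\ge0$ and $\phi\in C$, let $u$ be the solution with $u_s=\phi$ and define $E_s\phi\in X$ by
\[
(E_s\phi)(t)=\begin{cases}
0,&-r\le t\le s,\\
\psi(t-s)u(t),&t\ge s.
\end{cases}
\]
This function equals $u$ on $[s+1,\infty)$, and $|(\cR E_s\phi)(t)|\le(2+2M)\|u_t\|$ for $t\ge s$. Therefore, with $K=(2+2M)e^{M(r+1)}$,
\begin{equation}\label{cut}
\cR E_s\phi=0\ \text{ outside }[s,s+r+1],\qquad\|\cR E_s\phi\|_\infty\le K\|\phi\|.
\end{equation}
Finally, let $\delta$ correspond to $\epsilon=1/2$ in Definition~\ref{shadow}, and put
\[
\cS(s)=\Bigl\{\phi\in C:\ \sup_{t\ge s}\|T(t,s)\phi\|<\infty\Bigr\},\qquad s\ge0.
\]
All direct sums below are meant algebraically.

\begin{Claim}\label{C1}
There is a finite dimensional subspace $\cU$ with $C=\cS(0)\oplus\cU$.
\end{Claim}

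\begin{proof}[Proof of Claim~\ref{C1}]
By total boundedness, there is a finite set $F\subset B$ such that for every $\phi\in B$ some $f\in F$ satisfies $\|T(r,0)(\phi-f)\|\le\delta/K$. Given such $\phi$ and~$f$, let $u$ be the solution with $u_0=\phi-f$, and set
\[
y=u-E_ru_r=(1-\psi(\cdot-r))\,u.
\]
Then $y_0=\phi-f$, and $\|\cR y\|_\infty\le K\|u_r\|\le\delta$ by~\eqref{cut}. Since $y=0$ on $[r+1,\infty)$, \eqref{bg} gives $\|y\|_\infty\le2e^{M(r+1)}\le K$. By shadowing, there is $x\in\Ker\cR$ with $\|x-y\|_\infty\le1/2$. With $\sigma=x_0$ and $\tilde\phi=2(y_0-x_0)$, we obtain
\[
\phi=f+\sigma+\tfrac12\tilde\phi,\qquad f\in F,\quad\sup_{t\ge0}\|T(t,0)\sigma\|\le K+1,\quad\tilde\phi\in B.
\]
Decomposing $\tilde\phi$ in the same way, and so on, we arrive at
\[
\phi=\sum_{n=0}^\infty2^{-n}f^{(n)}+\sum_{n=0}^\infty2^{-n}\sigma^{(n)},
\]
where $f^{(n)}\in F$ and $\|T(t,0)\sigma^{(n)}\|\le K+1$ for all $n$ and all $t\ge0$. Both series converge absolutely in~$C$. The first sum lies in $\spn F$. The second lies in $\cS(0)$, because its image under each $T(t,0)$ has norm at most $2(K+1)$. Hence $C=\cS(0)+\spn F$, and we take for $\cU$ a complement of $\cS(0)\cap\spn F$ in $\spn F$.
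\end{proof}

Let $Y$ be the Banach space of bounded continuous functions $[0,\infty)\to\R^d$. Let $X_\cU$ consist of those $x\in X$ for which $x_0\in\cU$ and the norm $\|x\|_\infty+\sup_{t\ge0}|x'(t)|$ is finite. Being finite dimensional, $\cU$ is closed, so $X_\cU$ is a Banach space.

\begin{Claim}\label{C2}
The operator $\cR\colon X_\cU\to Y$ is bijective, and for some $A>0$,
\begin{equation}\label{inv}
\|x\|_\infty\le A\|\cR x\|_\infty,\qquad x\in X_\cU.
\end{equation}
\end{Claim}

\begin{proof}[Proof of Claim~\ref{C2}]
The operator is bounded by~\eqref{bc}, and it is injective because $\cS(0)\cap\cU=\{0\}$. For surjectivity, it suffices to consider $z\in Y$ with $\|z\|_\infty\le\delta$. Take any $y\in X$ with $\cR y=z$. After subtracting a solution that shadows it, we may assume that $y$ is bounded. After subtracting the bounded solution whose initial value is the $\cS(0)$-component of~$y_0$, we may also assume that $y_0\in\cU$. As $y'(t)=L(t)y_t+z(t)$ is bounded, $y\in X_\cU$. The bounded inverse theorem now gives~\eqref{inv}.
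\end{proof}

\begin{Claim}\label{C3}
There are $N,\lambda>0$ with the following property. If $s\ge0$, $x\in X_\cU$ and $\cR x=0$ outside $[s,s+r+1]$, then
\[
\|x_t\|\le Ne^{-\lambda|t-s|}\|\cR x\|_\infty\qquad\text{for all }t\ge0.
\]
\end{Claim}

\begin{proof}[Proof of Claim~\ref{C3}]
Choose $\lambda>0$ so small that
\begin{equation}\label{lam}
2\lambda+M(e^{2\lambda r}-1)\le\frac1{2A}.
\end{equation}
Fix $t\ge0$. Put $g=0$ if $t=s$, and otherwise
\[
g(\tau)=\lambda|t-s|\,\psi\Bigl(\frac{\tau-s}{t-s}\Bigr),\qquad\tau\in\R.
\]
Then $g(s)=0$, $g(t)=\lambda|t-s|$ and $|g'|\le2\lambda$. Moreover, $g$ is bounded and is constant on $[-r,0]$, so $y=e^gx$ belongs to $X_\cU$. By the product rule,
\[
(\cR y)(\tau)=e^{g(\tau)}(\cR x)(\tau)+g'(\tau)y(\tau)+L(\tau)\bigl[(e^{g(\tau)-g_\tau}-1)\,y_\tau\bigr],\qquad\tau\ge0.
\]
Since $|g(\tau)-g_\tau|\le2\lambda r$ on $[-r,0]$, \eqref{lam} shows that the last two terms together have norm at most $\|y\|_\infty/(2A)$. Thus~\eqref{inv} gives $\|y\|_\infty\le A\|e^g\cR x\|_\infty+\frac12\|y\|_\infty$, that is,
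\[
\|e^gx\|_\infty\le2A\|e^g\cR x\|_\infty.
\]
We have $g\ge\lambda|t-s|-2\lambda r$ on $[t-r,t]$ and $g\le2\lambda(r+1)$ on $[s,s+r+1]$. The claim follows with $N=2Ae^{2\lambda(2r+1)}$.
\end{proof}

We now construct the dichotomy. Put $\cU(s)=T(s,0)\cU$. Fix $s\ge0$ and $\phi\in C$, and let $u$ be the solution with $u_s=\phi$. By~\eqref{cut} and Claims~\ref{C2} and~\ref{C3}, there is $x\in X_\cU$ such that
\[
\cR x=\cR E_s\phi\qquad\text{and}\qquad\|x_t\|\le NKe^{-\lambda|t-s|}\|\phi\|\quad\text{for }t\ge0.
\]
Then $v=E_s\phi-x$ solves~\eqref{LDE} on $[0,\infty)$ and $v_0=-x_0\in\cU$, so $v_t\in\cU(t)$ for all $t\ge0$. Moreover,
\[
v=-x\ \text{ on }[-r,s],\qquad u-v=x+(1-\psi(\cdot-s))\,u\ \text{ on }[s-r,\infty).
\]
The segment of $(1-\psi(\cdot-s))u$ at time~$t$ vanishes for $t\ge s+r+1$, and by~\eqref{bg} its norm is at most $e^{M(r+1)}\|\phi\|$ for $s\le t\le s+r+1$. Hence, with $D=NK+e^{(M+\lambda)(r+1)}$,
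\begin{align}
\|T(t,s)(\phi-v_s)\|=\|u_t-v_t\|&\le De^{-\lambda(t-s)}\|\phi\|,&&t\ge s,\label{st}\\
\|v_t\|&\le De^{-\lambda(s-t)}\|\phi\|,&&0\le t\le s.\label{un}
\end{align}

By~\eqref{st}, $\phi-v_s\in\cS(s)$, so $C=\cS(s)+\cU(s)$. This sum is direct: if $\eta\in\cU$ and $T(s,0)\eta\in\cS(s)$, then $\eta\in\cS(0)\cap\cU=\{0\}$. Let $P(s)$ be the projection with range $\cS(s)$ and kernel $\cU(s)$. Then $P(s)\phi=\phi-v_s$, so~\eqref{st} is property~(b) of Definition~\ref{ed}. Its case $t=s$ shows that $\|P(s)\|\le D$.

For $t\ge s$, the definitions give $T(t,s)\cS(s)\subset\cS(t)$ and $T(t,s)\cU(s)=\cU(t)$. Also, $T(t,s)$ is injective on $\cU(s)$, because its kernel is contained in $\cS(s)$. This proves~(a). Finally, for $0\le t\le s$ we have $v_t\in\cU(t)$ and $T(s,t)v_t=v_s=(\Id-P(s))\phi$. Hence $v_t=T(t,s)(\Id-P(s))\phi$, and~\eqref{un} is property~(c).
\end{proof}

\begin{thebibliography}{99}

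\bibitem{BDP}
L. Backes, D. Dragi\v cevi\'c, and M. Pituk, \emph{Shadowing, Hyers--Ulam stability and hyperbolicity for nonautonomous linear delay differential equations}, arXiv:2401.10764 (2024).

\bibitem{BDP2}
L. Backes, D. Dragi\v cevi\'c, and M. Pituk, \emph{Shadowing and hyperbolicity for linear delay difference equations}, Proc. Roy. Soc. Edinburgh Sect.~A (2024), doi:10.1017/prm.2024.124.

\bibitem{BDPS}
L. Backes, D. Dragi\v cevi\'c, M. Pituk, and L. Singh, \emph{Weighted shadowing for delay differential equations}, Arch. Math. (Basel) \textbf{119} (2022), 539--552.

\bibitem{BV}
L. Barreira and C. Valls, \emph{Stability of delay equations}, Electron. J. Qual. Theory Differ. Equ. (2022), no.~45, 1--24.

\bibitem{CZ}
S. Chen and W. Zhang, \emph{Admissible characterization in delay equations and robustness of exponential dichotomies against small-delay perturbations}, arXiv:2609.07407 (2026).

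\bibitem{CT}
J.M. Combes and L. Thomas, \emph{Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators}, Comm. Math. Phys. \textbf{34} (1973), 251--270.

\bibitem{Hale}
J. Hale, Theory of Functional Differential Equations, Springer, New York, 1977.

\bibitem{Henry}
D. Henry, Geometric Theory of Semilinear Parabolic Equations, Lecture Notes in Math. 840, Springer, Berlin, 1981.

\bibitem{Kurbatov}
V.G. Kurbatov, Functional Differential Operators and Equations, Kluwer, Dordrecht, 1999.

\bibitem{MasSchaf}
J.L. Massera and J.J. Sch\"affer, Linear Differential Equations and Function Spaces, Academic Press, New York, 1966.

\bibitem{MRS}
N. Van Minh, F. R\"abiger, and R. Schnaubelt, \emph{Exponential stability, exponential expansiveness and exponential dichotomy of evolution equations on the half-line}, Integral Equations Operator Theory \textbf{32} (1998), 332--353.

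\bibitem{PS}
M. Pituk and J.I. Stavroulakis, \emph{Characterization of shadowing for linear autonomous delay differential equations}, Czechoslovak Math. J. \textbf{75} (2025), 289--296.

\bibitem{Schaffer}
J.J. Sch\"affer, \emph{Linear difference equations: Closedness of covariant sequences}, Math. Ann. \textbf{187} (1970), 69--76.

\bibitem{Schwartz}
L. Schwartz, \emph{Homomorphismes et applications compl\`etement continues}, C. R. Acad. Sci. Paris \textbf{236} (1953), 2472--2473.

\end{thebibliography}

\end{document}
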